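\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent{\bf \underline{Step #1} #2:}\\}

\title{Well-posedness of the Kuznetsov Equation on Arbitrary Domains\\ with Mixed Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the strongly damped Kuznetsov equation of nonlinear acoustics is locally well-posed for large data in every bounded domain of $\R^d$, with Dirichlet conditions on an arbitrary closed part of the boundary and Neumann conditions on the rest. Under a Sobolev inequality, which always holds for the Dirichlet problem, small data give global solutions that decay exponentially. Results without boundary regularity were known for the Westervelt equation, which has no quadratic gradient term, and they rest on an $L^2$ bound for the Laplacian of the solution. We show that for the Kuznetsov equation such a bound fails, in $L^2$ and in every $L^p$ with $p>1$. We replace it by a bound on the Green potential of the absolute value of the Laplacian.
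\end{abstract}

\section{Introduction}

This paper is concerned with sound of finite amplitude in a cavity whose wall need not have any regularity. Reentrant edges, rough coatings, and junctions between sound-soft and sound-hard parts are common in ultrasound applications. Near each of them the particle velocity can be unbounded.

The classical model that retains the local nonlinear effect of the particle velocity is the Kuznetsov equation \cite{Kuz}. For its analysis in smooth domains and in free space see, e.g., \cite{MU,KL11,KL12,MW,DR19,KN}. The recent paper \cite{BW} treats the Dirichlet problem in smooth domains for more general nonlinearities, and asks only that first derivatives of the data be small in sufficiently high Lebesgue norms. All of these works use estimates of second derivatives up to the boundary.

Much more is known for the Westervelt equation, in which the gradient term is omitted. Dekkers and Rozanova-Pierrat \cite{DR22} solved its Dirichlet problem for small data in arbitrary bounded domains of $\R^3$. With Teplyaev \cite{DRT} they treated mixed conditions on fractal boundaries. Kaltenbacher and Tuffaha \cite{KT} treated mixed conditions together with the coupling to a plate. Our starting point is the idea of \cite{KT}, also present in \cite{DR22,DRT}, to give up $H^2$ regularity altogether. One estimates only the Laplacian of the solution, in $L^2$, and obtains the $L^\infty$ bound that prevents degeneracy from an elliptic maximum estimate (in \cite{KT}, that of Plum \cite{Plum}). We are not aware of a corresponding theory for the Kuznetsov equation, even for mixed conditions on Lipschitz domains.

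We provide this theory in every space dimension. Local well-posedness for large data holds in every bounded domain and for every closed Dirichlet part (Theorem~\ref{thm:local}). Global well-posedness and exponential decay for small data hold under a Sobolev inequality (Theorem~\ref{thm:global}). This covers the Dirichlet problem in all bounded domains, and all mixed and Neumann problems in Lipschitz domains or the von Koch snowflake. We also show that the spaces of \cite{DR22,DRT,KT} cannot be used. Already in a half disc there are small smooth data for which $\Delta u$ is not square integrable, and for a suitable Dirichlet part it lies in no $L^p$ with $p>1$ (Theorem~\ref{thm:sharp}).

The difficulty is that $\Delta u$ inherits the singularities of $|\nabla u|^2$, which in general is merely integrable. We therefore take the maximum estimate itself as the definition of the space: we require that the Green potential of $|\Delta u|$ be bounded. By the identity $\Delta u^2=2u\Delta u+2|\nabla u|^2$, the same then holds for $|\nabla u|^2$, whatever the boundary. The main work is to propagate this property in time, although the equation does not smooth $u$.

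Several of our tools are classical. Functions with bounded potential form the extended Kato class \cite{SV}, and potentials were used for elliptic equations with quadratic gradient terms in \cite{HMV}. Exponential test functions for such terms are standard, see, e.g., \cite{BMP}, and our weight \eqref{m} is of Cole--Hopf type. The unknown $u_t+\gamma u$ is used, e.g., in \cite{BW}. The decay proof follows the pattern of a Lasota--Yorke inequality \cite{LY}.

Section~\ref{sec:model} states the problem. Section~\ref{sec:lin} introduces the function spaces and treats the linearized equation, and Section~\ref{sec:nl} treats the nonlinear one. The counterexamples are in Section~\ref{sec:sharp}, and Section~\ref{sec:outlook} lists some remaining questions.

\subsection{Notation}
We write $\Omega_T=(0,T)\times\Omega$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. Positive and negative parts are $\phi^\pm\ge0$, and $\tau_n(s)=\max\{-n,\min\{s,n\}\}$. The dual of $V$ is $V^\star$. Constants $C$ may change from line to line and may always depend on the coefficients $b,c,k,\sigma$. We omit $dx$ and $dt$ where no confusion can arise.

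\section{Model}\label{sec:model}

Let $\Omega\subset\R^d$ be bounded, open and connected, and let $\Gamma_D\subseteq\partial\Omega$ be closed, possibly empty. The Kuznetsov equation for the acoustic velocity potential $u$ is
\begin{equation}\label{K}
\begin{aligned}
(1-2ku_t)u_{tt}-c^2\Delta u-b\Delta u_t&=2\sigma\nabla u\cdot\nabla u_t&&\text{in }\Omega_T,\\
u=0\ \text{ on }\Gamma_D,\qquad \partial_\nu u&=0&&\text{on }\partial\Omega\setminus\Gamma_D,\\
(u,u_t)(0)&=(u_0,u_1).
\end{aligned}
\end{equation}
Here $c>0$ is the speed of sound, $b>0$ is the sound diffusivity, and $k,\sigma\in\R$. The physical model has $\sigma=1$, while $\sigma=0$ gives the Westervelt equation in potential form.

The boundary conditions are understood variationally. Let $V$ be the closure in $H^1(\Omega)$ of the set of functions that vanish near $\Gamma_D$, with the $H^1$ norm, and let $V_b=V\cap L^\infty(\Omega)$. We often use that
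\begin{equation}\label{ideal}
\phi\in V,\quad\psi\in H^1(\Omega),\quad|\psi|\le C|\phi|\qquad\Longrightarrow\qquad\psi\in V.
\end{equation}
Indeed, if $\phi_j\to\phi$ in $H^1(\Omega)$ and $\phi_j$ vanishes near $\Gamma_D$, then $\min\{\psi^\pm,C|\phi_j|\}\to\psi^\pm$ in $H^1(\Omega)$. Define $A:H^1(\Omega)\to V^\star$ by $\langle Au,\phi\rangle=\io\nabla u\cdot\nabla\phi$. Equations that involve $A$ and integrable functions are meant to hold, for a.e.\ $t$, after testing with every $\phi\in V_b$. Inequalities are tested with nonnegative $\phi\in V_b$.

For the Neumann problem it is useful to carry a parameter $a\in[\frac12,\frac32]$ and to consider
\begin{equation}\label{Ka}
(a-2ku_t)u_{tt}+bAu_t+c^2Au=2\sigma\nabla u\cdot\nabla u_t,\qquad (u,u_t)(0)=(u_0,u_1).
\end{equation}
Problem \eqref{K} is the case $a=1$. All constants below are uniform in $a$.

\begin{Definition}
A \emph{solution} on $[0,T]$ is a function $u\in W^{1,\infty}(0,T;V)\cap H^2(0,T;L^2(\Omega))$ that satisfies \eqref{Ka}, $u,u_t\in L^\infty(\Omega_T)$, and $\operatorname{ess\,inf}_{\Omega_T}(a-2ku_t)>0$. A \emph{global} solution is a solution on every $[0,T]$.
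\end{Definition}

Since $u_t$ is continuous with values in $L^2(\Omega)$, its bounds in $V$ and $L^\infty(\Omega)$ hold at every time. In particular, solutions can be restarted and concatenated.

\begin{Remark}[Sobolev inequality]
For the global result we assume that
\begin{equation}\label{Sob}
V\hookrightarrow L^r(\Omega)\qquad\text{for some }r\in(2,\infty).
\end{equation}
This holds for every $\Omega$ if $\Gamma_D=\partial\Omega$. It holds for every $\Gamma_D$ if $\Omega$ is an $H^1$ extension domain, such as a Lipschitz domain or the von Koch snowflake \cite{Jones}. In both cases one can take $r=6$ if $d\le3$.
\end{Remark}

\section{Linearized Model}\label{sec:lin}

\subsection{Function Spaces and Auxiliary Results}

For $\lambda>0$ let $R_\lambda=(\lambda+A)^{-1}:V^\star\to V$. This operator is symmetric. Testing with $(R_\lambda F)^-$ and with $(\lambda R_\lambda1-1)^+$ shows that it preserves positivity and that $\lambda R_\lambda1\le1$. For measurable $F$ we set
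\[
[F]_\lambda=\sup\Bigl\{\io|F|\,R_\lambda\rho\ :\ 0\le\rho\in L^\infty(\Omega),\ \io\rho=1\Bigr\}.
\]
For bounded $F$, symmetry gives $[F]_\lambda=\|R_\lambda|F|\|_\infty$. The quantity $[F]_\lambda$ is monotone in $|F|$, satisfies Minkowski's integral inequality, and is nonincreasing in $\lambda$ by the resolvent identity. Moreover,
\begin{equation}\label{elem}
[F]_\lambda\le\lambda^{-1}\|F\|_\infty,\qquad [F_1F_2]_\lambda\le[F_1^2]_\lambda^{1/2}[F_2^2]_\lambda^{1/2}.
\end{equation}
Our replacements for $L^2(\Omega)$ and for the space $H^2_\Delta(\Omega)$ of \cite{KT} are
\begin{align*}
\cK&=\{F\in L^1(\Omega):[F]_1<\infty\},&\|F\|_\cK&=\|F\|_1+[F]_1,\\
\cD&=\{u\in V_b: Au\in\cK\},&\|u\|_\cD&=\|u\|_\infty+\|Au\|_\cK.
\end{align*}
For $u\in\cD$ we have $Au=-\Delta u$ in $\Omega$, and the Neumann condition holds in the weak sense.

\begin{Lemma}\label{lem:K}
\begin{enumerate}
\item[(i)] If $F\in\cK$, then $\io|F|\phi^2\le[F]_1\|\phi\|_V^2$ for all $\phi\in V$. Moreover, $\|F\|_{V^\star}\le\|F\|_\cK$ and $\|R_\lambda F\|_\infty\le[F]_\lambda$.
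\item[(ii)] Let $Q,F\in L^1(\Omega)$ and $W\in V_b$ be nonnegative, and suppose that
\[
\io(Q\phi+\nabla W\cdot\nabla\phi)\le\io F\phi\qquad\text{for all }0\le\phi\in H^1(\Omega)\cap L^\infty(\Omega).
\]
Then $\|Q\|_1\le\|F\|_1$ and $[Q]_\lambda\le[F]_\lambda+\|W\|_\infty$.
\item[(iii)] If $u\in\cD$, then $\||\nabla u|^2\|_\cK\le\|u\|_\cD^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) First let $F\ge0$ and $\phi$ be bounded, and put $h=R_1F$. Test $h+Ah=F$ with $\phi^2/(h+\eps)$. Since $\nabla h\cdot\nabla(\phi^2/(h+\eps))\le|\nabla\phi|^2$, we get $\io F\phi^2/(h+\eps)\le\|\phi\|_V^2$. As $h\le[F]_1$, the first claim follows, and it extends to general $F,\phi$ by truncation. The Cauchy--Schwarz inequality now gives $\|F\|_{V^\star}^2\le\|F\|_1[F]_1$. Applied to $F-\tau_n(F)$, this shows that $\tau_n(F)\to F$ in $V^\star$, which yields the bound on $R_\lambda F$.

(ii) For the first claim take $\phi=1$. For the second take $\phi=R_\lambda\rho$. Then $\lambda\io\phi\le1$, so that $\io\nabla W\cdot\nabla\phi=\io W(\rho-\lambda\phi)\ge-\|W\|_\infty$.

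(iii) Testing $Au$ with $u\phi$ shows that (ii) applies with $Q=|\nabla u|^2$, $W=u^2/2$ and $F=|u||Au|$.
\end{proof}

Let $\Pi\phi$ be the mean value of $\phi$ if $1\in V$, and let $\Pi=0$ otherwise. The following standard facts are proved in the appendix.

\begin{Lemma}\label{lem:Sob}
Assume \eqref{Sob} and let $q>r/(r-2)$. Every $F\in L^q(\Omega)$ belongs to $\cK$ and satisfies $[F]_\lambda\to0$ as $\lambda\to\infty$. For each $\eta>0$ there is $C_\eta\ge1$ such that
\begin{equation}\label{interp}
\|F\|_\cK\le\eta\|F\|_\infty+C_\eta\|F\|\qquad\text{for all }F\in L^\infty(\Omega).
\end{equation}
Furthermore, $\|\phi-\Pi\phi\|_V\le C\|\nabla\phi\|$ for all $\phi\in V$.
\end{Lemma}

\subsection{Reformulation and Weighted Weak Formulation}

We put
\[
\gamma=\frac{c^2}{b},\qquad\beta(s)=as-ks^2,\qquad Jy(t)=\int_0^te^{-\gamma(t-s)}y(s)\,ds.
\]
Equation \eqref{Ka} is a conservation law for the quantity $G=bAu+\beta(u_t)-\sigma|\nabla u|^2$. It says that $G_t=-c^2Au$, or equivalently $G_t+\gamma G=\gamma(\beta(u_t)-\sigma|\nabla u|^2)$. Hence every solution satisfies, for all $t$,
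\begin{equation}\label{G}
G(t)=G(0)-c^2\int_0^tAu\,ds=e^{-\gamma t}G(0)+\gamma J\bigl(\beta(u_t)-\sigma|\nabla u|^2\bigr)(t).
\end{equation}

Let $u_0\in\cD$. We use the unknown $y=u_t+\gamma(u-u_0)$, and associate with it the functions
\begin{equation}\label{assoc}
u=u_0+Jy,\quad v=u_t=y-\gamma Jy,\quad\alpha=a-2kv,\quad P=-c^2Au_0-2\sigma\gamma\nabla u\cdot\nabla Jy.
\end{equation}
Then \eqref{Ka} is equivalent to
\begin{equation}\label{y}
\alpha y_t+bAy=2\sigma\nabla u\cdot\nabla y+\gamma\alpha v+P,\qquad y(0)=u_1.
\end{equation}
With $Q=\int_0^T|\nabla y|^2\,dt$ we have the pointwise bounds
\begin{equation}\label{ptw}
|\nabla Jy|^2\le TQ,\qquad|\nabla u|^2\le2|\nabla u_0|^2+2TQ,\qquad\int_0^T|\nabla v|^2\,dt\le4Q .
\end{equation}
Their right-hand sides do not depend on time, which will allow us to use stationary barriers.

The term $\nabla u\cdot\nabla y$ can be absorbed into the principal part. Let
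\begin{equation}\label{m}
m=e^{2\sigma u/b},\qquad\langle A_my,\phi\rangle=\io m\nabla y\cdot\nabla\phi .
\end{equation}
Multiplication by $m(t)$ is a bijection of $V_b$. Testing with $m\phi$ shows that, for integrable $F$, the equation $\alpha y_t+bAy=2\sigma\nabla u\cdot\nabla y+F$ is equivalent to
\begin{equation}\label{lin}
m\alpha y_t+bA_my=mF.
\end{equation}
We regard \eqref{lin} with given $\alpha$, $m$, $F$ as the linearized model.

\subsection{Well-Posedness and Maximum Estimates}

\begin{Proposition}\label{prop:lin}
Let $\alpha,m,m^{-1},m_t\in L^\infty(\Omega_T)$ with $m>0$ and $\alpha\ge\alpha_0>0$.
\begin{enumerate}
\item[(i)] For $F\in L^2(\Omega_T)$ and $y_0\in V$, equation \eqref{lin} has a unique solution $y\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;V)$ with $y(0)=y_0$. It belongs to $C([0,T];V)$ and satisfies
\begin{equation}\label{enid}
\int_0^t\!\io m\alpha y_t^2+\frac b2\Bigl[\io m|\nabla y|^2\Bigr]_0^t=\int_0^t\!\io\Bigl(\frac b2m_t|\nabla y|^2+mFy_t\Bigr).
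\end{equation}
In particular, $\|y_t\|_{L^2(\Omega_T)}+\sup_t\|y\|_V\le C(\|y_0\|_V+\|F\|_{L^2(\Omega_T)})$, where $C$ depends only on $T$ and the bounds on the coefficients.
\item[(ii)] Let $Z\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$ with $Z^+\in L^2(0,T;V)$. If $m\alpha Z_t+bA_mZ\le0$ and $Z(0)\le0$, then $Z\le0$.
\item[(iii)] Let $Z\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;V)\cap L^\infty(\Omega_T)$ satisfy
\[
\alpha Z_t+bAZ\le Kb|\nabla Z|^2+F,
\]
where $K>0$ and $0\le F\in\cK$ does not depend on time. Let $0<\lambda\le1/T$ and $\Theta=(b^{-1}+\alpha_0^{-1})[F]_\lambda$. If $K\Theta\le\frac12$, then $Z\le\|Z(0)^+\|_\infty+2\Theta$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\step{1}{existence and energy identity}
We use the following result of \cite[Section 4]{ADLO}. Let $\mathcal A(t)$ be given by a bounded, symmetric, quasi-coercive form on $V$ that is Lipschitz in $t$. Let $B(t)$ be a strongly measurable family of uniformly bounded, uniformly positive operators on $H=L^2(\Omega)$. Then, for $F\in L^2(0,T;H)$ and $y_0\in V$, the problem $y_t+B\mathcal Ay=F$, $y(0)=y_0$ has a unique solution $y\in H^1(0,T;H)\cap L^2(0,T;V)$ with $\mathcal Ay\in L^2(0,T;H)$, and $y\in C([0,T];V)$. We apply this with $\mathcal A=bA_m$, $B=(m\alpha)^{-1}$ and right-hand side $F/\alpha$.

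Put $g=bA_my\in L^2(\Omega_T)$ and $E=b\io m|\nabla y|^2$. For a.e.\ $t$,
\begin{align*}
E(t+h)-E(t)={}&\io\bigl(g(t+h)+g(t)\bigr)\bigl(y(t+h)-y(t)\bigr)\\
&+b\io\bigl(m(t+h)-m(t)\bigr)\nabla y(t+h)\cdot\nabla y(t).
\end{align*}
Dividing by $h$ and letting $h\to0$ gives $E'=2\io gy_t+b\io m_t|\nabla y|^2$ in the sense of distributions. Since $E$ is continuous, this is \eqref{enid}. Gronwall's inequality completes the proof of (i).

\step{2}{comparison}
Extend $\alpha$ by $\alpha_0$ outside $(0,T)$ and mollify in time. The resulting $\alpha_j$ have the same bounds as $\alpha$, are Lipschitz in time, and converge to $\alpha$ in measure. Let $Y_j$ solve \eqref{lin} with coefficient $\alpha_j$, with $F=(\alpha_j-\alpha)Z_t$ and $Y_j(0)=0$. By (i), $Y_j\to0$ in $L^2(\Omega_T)$. Moreover,
\[
m\alpha_j(Z-Y_j)_t+bA_m(Z-Y_j)\le0 .
\]
By truncation and \eqref{ideal} we may test this with $\psi=(Z-Y_j)^+$. This gives $\frac d{dt}\io m\alpha_j\psi^2\le C_j\io\psi^2$, so $\psi=0$. Thus $Z\le Y_j$, and (ii) follows.

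\step{3}{the barrier}
Let $\ell=\|Z(0)^+\|_\infty$, $\Phi=e^{KZ}-1$ and $S=\operatorname{ess\,sup}e^{KZ}$. Testing with $Ke^{KZ}\phi$ removes the gradient term and gives $\alpha\Phi_t+bA\Phi\le KSF$. Set
\[
\bar\Phi=e^{K\ell}-1+\frac{KS}bR_\lambda F+\frac{\lambda t}{\alpha_0}KS[F]_\lambda\ \ge0 .
\]
By Lemma~\ref{lem:K}(i),
\[
\alpha\bar\Phi_t+bA\bar\Phi\ge KS\bigl(F-\lambda R_\lambda F+\lambda[F]_\lambda\bigr)\ge KSF.
\]
Part (ii) with $m=1$ yields $\Phi\le\bar\Phi$, and hence $S\le e^{K\ell}+SK\Theta$. It remains to take logarithms and to use $-\log(1-s)\le2s$ for $0\le s\le\frac12$.
\end{proof}

\section{Local and Global Well-posedness of the Nonlinear Model}\label{sec:nl}

The central estimate says that a bound on $y$ in $L^\infty$ gives a bound on $\int_0^T|\nabla y|^2\,dt$ in $\cK$. It needs no smallness of $y$. We state it so that it also applies to an approximation of \eqref{y}.

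\begin{Lemma}\label{lem:grad}
For $L\ge1$ there are $T_1\in(0,1]$ and $C$, depending only on $L,b,c,k,\sigma$, with the following property. Let $T\le T_1$ and $u_0\in\cD$. Let $y\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;V)$ with $|y|\le M\le L$. Suppose that, in the notation \eqref{assoc},
\[
\alpha y_t+bAy=2\sigma\nabla u\cdot\nabla y+\gamma\alpha v+\tilde P\qquad\text{with }|\tilde P|\le|P|.
\]
Put $Q=\int_0^T|\nabla y|^2\,dt$ and $F=TM|Au_0|+TM^2|\nabla u_0|^2+M^2$. Then
\[
\|Q\|_1\le C\|F\|_1,\qquad[Q]_\lambda\le C\bigl([F]_\lambda+TM^2\bigr)\quad\text{for all }\lambda>0 .
\]
\end{Lemma}

\begin{proof}
Note that $\alpha y_t-\gamma\alpha v=\beta(v)_t$. We test with $y\phi$, where $0\le\phi\in H^1(\Omega)\cap L^\infty(\Omega)$, and integrate in time. With $W=\int_0^Ty^2\,dt\in V_b$ this gives
\begin{equation}\label{cacc}
b\io Q\phi+\frac b2\io\nabla W\cdot\nabla\phi=\io\phi\int_0^T\bigl(2\sigma y\nabla u\cdot\nabla y+y\tilde P-y\beta(v)_t\bigr)\,dt .
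\end{equation}
We have $y=v+\gamma Jy$, $(Jy)_t=v$ and $|v|\le2M$. Therefore, for a.e.\ $x$,
\[
\int_0^Ty\beta(v)_t\,dt=\Bigl[\frac a2v^2-\frac{2k}3v^3+\gamma\beta(v)Jy\Bigr]_0^T-\gamma\int_0^T\beta(v)v\,dt,
\]
and this is at most $CM^2$ in absolute value. By Young's inequality,
\[
|2\sigma y\nabla u\cdot\nabla y|+|y\tilde P|\le\frac b4|\nabla y|^2+c^2M|Au_0|+CM^2|\nabla u|^2+|\nabla Jy|^2 .
\]
In view of \eqref{ptw}, the inner integral in \eqref{cacc} is at most $(\frac b4+CT^2)Q+CF$. We choose $T_1$ with $CT_1^2\le b/4$ and apply Lemma~\ref{lem:K}(ii), using $W\le TM^2$.
\end{proof}

\begin{Lemma}\label{lem:prop}
Let $u$ be a solution on $[0,T]$ with $u_0\in\cD$. Then $u(t)\in\cD$ for all $t$, and
\[
\sup_t\|u(t)\|_\cD+\Bigl\|\int_0^T|\nabla u_t|^2\,dt\Bigr\|_\cK+\bigl\|\sup_t|\nabla u|^2\bigr\|_\cK
\]
is bounded in terms of $T$, $|\Omega|$, $\|u_0\|_\cD$ and $\|u_t\|_{L^\infty(\Omega_T)}$.
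\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:grad} with $M=L=1+(1+\gamma)\|u_t\|_{L^\infty(\Omega_T)}$ on $[0,\min\{T,T_1\}]$. By Lemma~\ref{lem:K}(iii) and \eqref{ptw}, the last two terms are bounded on this interval. The second formula in \eqref{G} then shows that $Au(t)\in\cK$, with
\begin{equation}\label{Au}
\|Au(t)\|_\cK\le C\Bigl(\|Au_0\|_\cK+\sup_s\|\beta(u_t(s))\|_\cK+\bigl\|\sup_s|\nabla u(s)|^2\bigr\|_\cK\Bigr).
\end{equation}
Since $T_1$ does not depend on $u_0$, finitely many repetitions reach $T$.
\end{proof}

\begin{Proposition}\label{prop:stab}
Let $u^1,u^2$ be solutions on $[0,T]$ with $\|u^i(0)\|_\cD+\|u_t^i\|_{L^\infty(\Omega_T)}\le L$ and $a-2ku_t^i\ge\alpha_0>0$. Then $w=u^1-u^2$ satisfies
\begin{equation}\label{stab}
\sup_t\|w\|_V+\|w_t\|_{L^2(\Omega_T)}\le C\bigl(\|w(0)\|_V+\|w_t(0)\|\bigr),
\end{equation}
with $C$ depending on $L$, $\alpha_0$, $T$ and $|\Omega|$. In particular, solutions with $u_0\in\cD$ are unique.
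\end{Proposition}

\begin{proof}
Put $\bar u=u^1+u^2$, $\bar\alpha=a-k\bar u_t\ge\alpha_0$, $E_0=\|w(0)\|_V+\|w_t(0)\|$ and $I(t)=\int_0^t\|w\|_V^2$. The first formula in \eqref{G} gives
\[
\bar\alpha w_t+bAw-\sigma\nabla\bar u\cdot\nabla w=g-c^2\int_0^tAw\,ds,
\]
where $g$ is the value of the left-hand side at $t=0$. By Lemma~\ref{lem:K}(i),(iii), $\|g\|_{V^\star}\le CE_0$.

Let $m=e^{\sigma\bar u/b}$. We test with $mw_t\in V_b$, integrate over $(0,t)$, and use Fubini's theorem on the right:
\begin{equation}\label{diff}
\int_0^t\!\io m\bar\alpha w_t^2+\frac b2\Bigl[\io m|\nabla w|^2\Bigr]_0^t=\frac b2\int_0^t\!\io m_t|\nabla w|^2+\langle g,\Psi(0)\rangle-c^2\int_0^t\langle Aw(s),\Psi(s)\rangle\,ds .
\end{equation}
Here
\[
\Psi(s)=\int_s^tmw_t=(mw)(t)-(mw)(s)-\int_s^tm_tw .
\]
The functions $m$ and $m_t$ are bounded. By Lemma~\ref{lem:prop}, $\sup_t|\nabla m|^2$ and $Q_m=\int_0^T|\nabla m_t|^2\,dt$ are bounded in $\cK$. Lemma~\ref{lem:K}(i) therefore gives $\|mw\|_V\le C\|w\|_V$ at each time, as well as
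\[
\Bigl\|\int_s^tw\nabla m_t\Bigr\|^2\le\int_0^t\!\io Q_mw^2\le CI(t).
\]
Hence $\|\Psi(s)\|_V\le C(\|w(t)\|_V+\|w(s)\|_V+I(t)^{1/2})$, and \eqref{diff} implies
\[
\int_0^t\|w_t\|^2+\|\nabla w(t)\|^2\le C\bigl(E_0^2+I(t)\bigr)+C\bigl(E_0+I(t)^{1/2}\bigr)\|w(t)\|_V .
\]
We add $\|w(t)\|^2\le E_0^2+\frac12\int_0^t\|w_t\|^2+2I(t)$ and conclude with the inequalities of Young and Gronwall.
\end{proof}

The next existence statement is quantitative, so that it serves for both large and small data.

\begin{Proposition}\label{prop:ex}
For $L\ge1$ and $\alpha_0>0$ there are $\eps_0\in(0,1]$ and $C$, depending only on $L,\alpha_0,b,c,k,\sigma$, with the following property. Let $u_0\in\cD$, $u_1\in V_b$ and $\delta,T>0$. Put $\ell_\pm=\|u_1^\pm\|_\infty$ and $M=\|u_1\|_\infty+\delta$. Assume that $\|u_0\|_\cD\le L$, $M\le L$, and
\begin{gather}
a-2ks\ge\alpha_0\quad\text{for }-\ell_--2\delta\le s\le\ell_++2\delta,\label{nondeg}\\
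[Au_0]_{1/T}+MT\le\eps_0\delta.\label{small}
\end{gather}
Then \eqref{Ka} has a solution on $[0,T]$ with $|u_t+\gamma(u-u_0)|\le M$, $|u_t|\le2M$, $a-2ku_t\ge\alpha_0$, and
\begin{equation}\label{enest}
\|u_{tt}\|_{L^2(\Omega_T)}+\sup_t\|u_t\|_V\le C\bigl(\|u_0\|_\cD+\|u_1\|_V\bigr).
\end{equation}
\end{Proposition}

\begin{proof}
Condition \eqref{small} implies $T\le\eps_0$. We take $\eps_0\le\min\{T_1,1/\gamma\}$ and decrease it further in Steps 2 and 4.

\step{1}{approximate problem}
Fix $n\in\mathbb N$. For $w\in L^2(0,T;V)$ let $\bar w$ be its truncation to the interval $[-\ell_--\delta,\ell_++\delta]$. Define $u,v,\alpha,P$ by \eqref{assoc} with $\bar w$ in place of $y$, and define $m$ by \eqref{m}. Then $|u|\le2L$, $|v|\le2M$ and $|\gamma J\bar w|\le\gamma TM\le\delta$. By \eqref{nondeg}, $\alpha\ge\alpha_0$. Thus $\alpha,m,m^{-1},m_t$ are bounded independently of $w$ and $n$.

Let $y=\Lambda w$ be the solution of
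\begin{equation}\label{approx}
m\alpha y_t+bA_my=m\bigl(\gamma\alpha v+\tau_n(P)\bigr),\qquad y(0)=u_1 .
\end{equation}
Its right-hand side is bounded. Proposition~\ref{prop:lin}(ii), applied to $\pm y$ minus an affine function of time, gives
\begin{equation}\label{lip}
\|y(t')^\pm\|_\infty\le\|y(t)^\pm\|_\infty+C_n(t'-t)\qquad\text{for }0\le t\le t'\le T.
\end{equation}
Together with Proposition~\ref{prop:lin}(i), this bounds $y$ in $H^1(\Omega_T)\cap L^\infty(\Omega_T)$ independently of $w$. Bounded sequences in this space have a.e.\ convergent subsequences, by Rellich's theorem on balls.

Let $w_j$ be bounded in $L^2(0,T;V)$ and let $y_j=\Lambda w_j$. Along a subsequence, the weights $m_j$ converge a.e., and $y_j\to y$ a.e.\ and weakly in $H^1(\Omega_T)$. Writing $m_jF_j$ for the right-hand side of \eqref{approx} and testing with $y_j-y$, we get
\begin{equation}\label{strong}
b\int_{\Omega_T}m_j|\nabla(y_j-y)|^2=\int_{\Omega_T}m_j(F_j-\alpha_j\partial_ty_j)(y_j-y)-b\int_{\Omega_T}m_j\nabla y\cdot\nabla(y_j-y).
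\end{equation}
Both terms on the right tend to zero. Hence $\Lambda$ is compact on $L^2(0,T;V)$.

If $w_j\to w$ in $L^2(0,T;V)$, then also $\bar w_j\to\bar w$ in this space. Along a subsequence, $\alpha_j$, $m_j$ and $F_j$ then converge boundedly a.e.\ to the functions associated with $w$, and $y=\Lambda w$ by uniqueness. So $\Lambda$ is continuous. By Schauder's theorem it has a fixed point $y=y_n$. We drop the index in Steps 2 and 3.

\step{2}{the truncation of $y$ is inactive}
Let $e(t)=\max_\pm\sup_{s\le t}\bigl(\|y(s)^\pm\|_\infty-\ell_\pm\bigr)$. By \eqref{lip}, $e$ is continuous, and $e(0)=0$. We show that $e(T')\le\delta$ implies $e(T')\le\delta/2$ for any $T'\in(0,T]$. It then follows that $e(T)\le\delta/2$.

If $e(T')\le\delta$, then $\bar y=y$ on $\Omega_{T'}$, and Lemma~\ref{lem:grad} applies there with $\tilde P=\tau_n(P)$. Take $\lambda=1/T$. Since $[Au_0]_\lambda\le M$ and $[|\nabla u_0|^2]_\lambda\le L^2$, the function $Q=\int_0^{T'}|\nabla y|^2\,dt$ satisfies $[Q]_\lambda\le CTM^2$. By \eqref{ptw} and \eqref{elem},
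\[
|\nabla u||\nabla Jy|\le N:=|\nabla u_0|(TQ)^{1/2}+TQ,\qquad[N]_\lambda\le CTM .
\]

We have no smallness of $[|\nabla u_0|^2]_\lambda$, so the drift $\nabla u$ cannot be treated as a perturbation. Instead we add a small multiple of $u_0$ to $y$. Let
\[
\vartheta=\frac{\delta}{8L(1+|\sigma|)},\qquad Z=\pm y+\vartheta\sigma u_0,
\]
so that $|\vartheta\sigma u_0|\le\delta/8$. Using $\nabla u_0=\nabla u-\nabla Jy$, we compute
\begin{align*}
\alpha Z_t+bAZ={}&2\sigma\nabla u\cdot\nabla Z-2\vartheta\sigma^2|\nabla u|^2\\
&+2\vartheta\sigma^2\nabla u\cdot\nabla Jy+b\vartheta\sigma Au_0\pm\bigl(\gamma\alpha v+\tau_n(P)\bigr).
\end{align*}
The first line on the right is at most $|\nabla Z|^2/(2\vartheta)$. The second is at most $F=C(N+|Au_0|+M)$, and
\[
[F]_\lambda\le C\bigl([Au_0]_\lambda+MT\bigr)\le C\eps_0\delta .
\]
We apply Proposition~\ref{prop:lin}(iii) with $K=1/(2b\vartheta)\le C/\delta$ and $\Theta\le C\eps_0\delta$. For small $\eps_0$ we have $K\Theta\le\frac12$ and $\Theta\le\delta/8$. Hence $Z\le\ell_\pm+3\delta/8$, and so $\pm y\le\ell_\pm+\delta/2$, as claimed.

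\step{3}{energy estimate}
We now know that $\bar y=y$ and $|y|\le M$ on $\Omega_T$. Put $E_0=\|u_0\|_\cD+\|u_1\|_V$ and $I(t)=\int_0^t\|y\|_V^2$. We use \eqref{enid} for \eqref{approx}. Since $P$ is not bounded in $L^2$, we integrate by parts in time:
\[
\int_0^t\!\io m\tau_n(P)y_t=\Bigl[\io m\tau_n(P)y\Bigr]_0^t-\int_0^t\!\io\bigl(m\tau_n(P)\bigr)_t\,y .
\]
Here $|(m\tau_n(P))_t|\le C(|P|+|P_t|)$ and $P_t=-2\sigma\gamma\nabla v\cdot(\nabla Jy+\nabla u)$. For $s\le t$ we have $\|\nabla u(s)\|^2+\|Jy(s)\|_V^2\le C(E_0^2+I(t))$, and also $\int_0^t\|v\|_V^2\le4I(t)$. Together with $|y|\le L$ and $\||Au_0|\|_{V^\star}\le E_0$, this gives
\[
\io|P(s)||y(s)|\le CE_0\|y(s)\|_V+C\bigl(E_0^2+I(t)\bigr),\qquad\int_0^t\!\io|P_t||y|\le C\bigl(E_0^2+I(t)\bigr).
\]
The term $m\gamma\alpha vy_t$ is handled by Young's inequality. Adding the bound $\|y(t)\|^2\le\|u_1\|^2+2\int_0^t\|y\|\|y_t\|$, we obtain
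\[
\int_0^t\|y_t\|^2+\|y(t)\|_V^2\le C\bigl(E_0^2+I(t)\bigr).
\]
By Gronwall's inequality the left-hand side is at most $CE_0^2$, uniformly in $n$.

\step{4}{passage to the limit}
Along a subsequence, $y_n\to y$ a.e.\ and weakly in $H^1(\Omega_T)$. The associated functions $u_n,v_n,\alpha_n,m_n$ converge boundedly a.e.\ to those associated with $y$. Identity \eqref{strong} holds for this sequence as well. All terms on its right-hand side tend to zero as before, except possibly the one containing $\tau_n(P_n)$, where $P_n$ is associated with $y_n$. We have
\[
|P_n|\le C\bigl(|Au_0|+|\nabla u_0|^2+|\nabla Jy|^2\bigr)+C|\nabla J(y_n-y)|^2 .
\]
The first bracket is a fixed integrable function, so its contribution tends to zero by dominated convergence. Since $|y_n-y|\le2L$, we conclude that
\[
\|\nabla(y_n-y)\|_{L^2(\Omega_T)}^2\le o(1)+CT^2\|\nabla(y_n-y)\|_{L^2(\Omega_T)}^2 .
\]
For small $\eps_0$ it follows that $y_n\to y$ in $L^2(0,T;V)$. Consequently, $\tau_n(P_n)\to P$ and $\nabla u_n\cdot\nabla y_n\to\nabla u\cdot\nabla y$ in $L^1(\Omega_T)$.

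We pass to the limit in the unweighted form of \eqref{approx} and obtain \eqref{y}. The exceptional set of times can be taken independent of the test function: use the truncations at integer levels of a countable dense subset of $V$. All bounds are preserved in the limit.
\end{proof}

\begin{Theorem}[local well-posedness]\label{thm:local}
Let $\Omega\subset\R^d$ be any bounded domain and let $\Gamma_D\subseteq\partial\Omega$ be any closed set. Suppose that
\[
u_0\in\cD,\qquad\lim_{\lambda\to\infty}[Au_0]_\lambda=0,\qquad u_1\in V_b,\qquad\operatorname{ess\,inf}(1-2ku_1)>0 .
\]
Then there is $T>0$ such that \eqref{K} has a unique solution on $[0,T]$. It satisfies $\sup_t\|u(t)\|_\cD<\infty$ and depends on the data according to \eqref{stab}. The assumptions on $u_0$ hold in each of the following cases:
\begin{enumerate}
\item[(a)] $u_0\in V_b$ and $Au_0\in L^\infty(\Omega)$;
\item[(b)] \eqref{Sob} holds, $u_0\in V_b$, and $Au_0\in L^q(\Omega)$ for some $q>r/(r-2)$;
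\item[(c)] \eqref{Sob} holds with $r>4$, $u_0\in V$, and $Au_0\in L^2(\Omega)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Choose $\delta$ and $\alpha_0$ so that \eqref{nondeg} holds with $a=1$. Then choose $L$ large, and finally $T$ so small that \eqref{small} holds. The assertions follow from Propositions~\ref{prop:ex} and \ref{prop:stab} and Lemma~\ref{lem:prop}. Case (a) follows from \eqref{elem}, and case (b) from Lemma~\ref{lem:Sob}. In case (c) we may take $q=2$, and $u_0=R_1(u_0+Au_0)$ is bounded by Lemma~\ref{lem:K}(i).
\end{proof}

For small data, no condition on $[Au_0]_\lambda$ as $\lambda\to\infty$ is needed.

\begin{Corollary}\label{cor:small}
There are $T_0\in(0,1]$, $\eps_1>0$ and $C$ with the following property. If $u_0\in\cD$, $u_1\in V_b$ and $\xi:=\|u_0\|_\cD+\|u_1\|_\infty\le\eps_1$, then \eqref{Ka} has a unique solution on $[0,T_0]$. It satisfies $a-2ku_t\ge\frac14$, the estimate \eqref{enest}, and
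\begin{equation}\label{smallest}
\sup_t\bigl(\|u\|_\cD+\|u_t\|_\infty\bigr)\le C\xi,\qquad\Bigl\|\int_0^{T_0}|\nabla u_t|^2\,dt\Bigr\|_\cK+\bigl\|\sup_t|\nabla u|^2\bigr\|_\cK\le C\xi^2 .
\end{equation}
\end{Corollary}

\begin{proof}
We may assume $\xi>0$. In Proposition~\ref{prop:ex} take $L=1$, $\alpha_0=\frac14$, $\delta=2\xi/\eps_0$ and $T=T_0=\eps_0/4$. Then $M\le2\delta$ and \eqref{small} holds. The other hypotheses hold if $\eps_1$ is small. Lemma~\ref{lem:grad} with $\lambda=1$ gives $\|Q\|_\cK\le C\xi^2$. Now \eqref{smallest} follows from \eqref{ptw} and \eqref{Au}.
\end{proof}

\begin{Theorem}[global well-posedness and decay]\label{thm:global}
Assume \eqref{Sob}. There are $\eps,\omega,C>0$ such that, for all $u_0\in\cD$ and $u_1\in V_b$ with
\[
\xi:=\|u_0\|_\cD+\|u_1\|_\infty\le\eps,
\]
problem \eqref{K} has a unique global solution. There is a constant $v_\infty\in\R$ such that
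\begin{equation}\label{decay}
\|u(t)-\Pi u(t)\|_\cD+\|u_t(t)-v_\infty\|_\infty\le Ce^{-\omega t}\xi\qquad\text{for all }t\ge0 .
\end{equation}
If $1\notin V$, then $\Pi=0$ and $v_\infty=0$.
\end{Theorem}

\begin{proof}
On pairs $(\phi,\psi)\in\cD\times V_b$ with $\Pi\phi=\Pi\psi=0$ we define
\begin{gather*}
\cN_0^2=\|\psi\|^2+(c^2+\mu b)\|\nabla\phi\|^2+2\mu\io\phi\psi,\qquad\cN_1=\|bA\phi+\psi\|_\cK,\\
\cN_2=\|\phi\|_\cD+\|\psi\|_V+\|\psi\|_\infty .
\end{gather*}
For small $\mu>0$, Lemma~\ref{lem:Sob} shows that $\cN_0$ is equivalent to $\|\phi\|_V+\|\psi\|$. Also $\cN_0+\cN_1\le C\cN_2$. We will show that a combination of these three quantities contracts over one time step.

In Steps 1--4, $u$ is the solution of \eqref{Ka} on $[0,T_0]$ from Corollary~\ref{cor:small}, with small data satisfying $\Pi u_0=\Pi u_1=0$. We write $N_i=\cN_i(u_0,u_1)$, and $N_i'$ for the value of $\cN_i$ at $(1-\Pi)(u,u_t)(T_0)$. We also put $\zeta=(N_2+|a-1|)N_2$.

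\step{1}{decay of the basic energy}
We have
\[
u_{tt}+bAu_t+c^2Au=h:=(1-a+2ku_t)u_{tt}+2\sigma\nabla u\cdot\nabla u_t .
\]
By \eqref{enest}, \eqref{smallest} and Lemma~\ref{lem:K}(i), $\|h\|_{L^2(0,T_0;V^\star)}\le C\zeta$. If $1\in V$, testing with $1$ shows that
\begin{equation}\label{mean}
|\Pi u|+|\Pi u_t|\le C\zeta\qquad\text{on }[0,T_0].
\end{equation}
Otherwise this is trivial. Let $\tilde u=(1-\Pi)u$. Testing with $\tilde u_t+\mu\tilde u$ gives
\[
\frac12\frac d{dt}\cN_0^2(\tilde u,\tilde u_t)+b\|\nabla u_t\|^2-\mu\|\tilde u_t\|^2+\mu c^2\|\nabla u\|^2=\langle h,\tilde u_t+\mu\tilde u\rangle .
\]
For small fixed $\mu$, the inequalities of Poincar\'e and Young yield
\[
\frac d{dt}\cN_0^2+2\omega_0\cN_0^2+\frac b2\|\nabla u_t\|^2\le C\|h\|_{V^\star}^2
\]
with some $\omega_0\in(0,\gamma]$. With $\kappa=e^{-\omega_0T_0}<1$, we obtain
\begin{gather}
N_0'\le\kappa N_0+C\zeta,\label{N0}\\
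\sup_t(\|u\|+\|u_t\|)+\|u_t\|_{L^2(0,T_0;V)}\le C(N_0+\zeta).\label{low}
\end{gather}

\step{2}{decay of the Laplacian}
Let $\eta\in(0,1)$, to be fixed in Step 4, and put
\[
B=\eta N_2+C_\eta(N_0+\zeta).
\]
In Steps 2 and 3 the constants $C$ do not depend on $\eta$. By \eqref{interp}, \eqref{smallest} and \eqref{low}, we have $\|u\|_\cK+\|u_t\|_\cK\le CB$ on $[0,T_0]$. Moreover, $\|\beta(u_t)-\sigma|\nabla u|^2-u_t\|_\cK\le C\zeta$. The second formula in \eqref{G} thus gives
\[
\|bAu(t)+u_t(t)\|_\cK\le e^{-\gamma t}N_1+CB .
\]
Using \eqref{mean} and the identity $u=R_1(u+Au)$, we deduce
\begin{equation}\label{N1}
N_1'\le\kappa N_1+CB,\qquad\sup_t\|u\|_\cD\le C(N_1+B).
\end{equation}

\step{3}{smoothing of $u_t$}
By \eqref{low} there is $t_0\in(0,T_0/2)$ with $\|u_t(t_0)\|_V\le CB$. If $N_2$ is small, Corollary~\ref{cor:small} applies at time $t_0$. By uniqueness, \eqref{enest} and \eqref{N1},
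\begin{equation}\label{smooth}
\|u_{tt}\|_{L^2((t_0,T_0)\times\Omega)}+\|u_t(T_0)\|_V\le C(N_1+B).
\end{equation}
Hence $v^*=\sup_{t_0\le t\le T_0}|u_t|$ satisfies $\|v^*\|\le C(N_1+B)$, in addition to $\|v^*\|_\infty\le CN_2$.

With $\alpha=a-2ku_t$, the function $z=u_t+\gamma u$ solves
\[
\alpha z_t+bAz=2\sigma\nabla u\cdot\nabla z+\gamma\alpha u_t-2\sigma\gamma|\nabla u|^2 .
\]
On $[t_0,T_0]$ let $Z=\pm\frac{t-t_0}{T_0-t_0}z$. Then $Z(t_0)=0$ and
\[
\alpha Z_t+bAZ\le b|\nabla Z|^2+F,\qquad F=C\bigl(v^*+\sup_t\|u\|_\infty+\sup_t|\nabla u|^2\bigr).
\]
Since $[F]_1\le CN_2$ is small, Proposition~\ref{prop:lin}(iii) applies with $K=\lambda=1$. It gives
\[
\|u_t(T_0)\|_\infty\le C[F]_1\le C[v^*]_1+C(N_1+B).
\]
We apply \eqref{interp} to $v^*$ with a sufficiently small fixed parameter, which is independent of $\eta$. Together with \eqref{mean}, \eqref{N1} and \eqref{smooth}, this yields
\begin{equation}\label{N2}
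N_2'\le\tfrac14N_2+C(N_1+B).
\end{equation}

\step{4}{contraction}
Let $C_*$ be a common constant for \eqref{N0}, \eqref{N1} and \eqref{N2}, and let $\kappa'=(1+\kappa)/2$. Choose, in this order,
\[
K_1=\frac{C_*}{\kappa'-\kappa},\qquad\eta\le\frac1{8C_*(1+K_1)},\qquad K_0=\frac{C_*C_\eta(1+K_1)}{\kappa'-\kappa}.
\]
Then
\[
N_2'+K_1N_1'+K_0N_0'\le\tfrac38N_2+\kappa'(K_1N_1+K_0N_0)+C\zeta .
\]
There is $\eps_2>0$ such that $N_2+|a-1|\le\eps_2$ implies $C\zeta\le N_2/8$ and all smallness conditions used above. Under this condition, the norm $\cN=\cN_2+K_1\cN_1+K_0\cN_0$, which is equivalent to $\cN_2$, is multiplied by at most $\kappa'<1$ over the time step $T_0$.

\step{5}{iteration}
We return to the data of the theorem, with $a=1$. By Corollary~\ref{cor:small} the solution exists on $[0,T_0]$, and by \eqref{smallest} there is $t_1\in(0,T_0)$ with $\|u_t(t_1)\|_V\le C\xi$. Put $t_j=t_1+(j-1)T_0$.

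Suppose that $u$ exists up to $t_j$, and let $s_j=\Pi u_t(t_j)$. Continuing $u$ beyond $t_j$ amounts to solving \eqref{Ka} with $a=1-2ks_j$ for
\[
u^{(j)}(t)=u(t_j+t)-\Pi u(t_j)-s_jt ,
\]
whose initial data are annihilated by $\Pi$. Let $n_j$ be the value of $\cN$ at these data. Then $n_1+|s_1|\le C\xi$. As long as $n_j+2|k||s_j|\le\eps_2$, Step 4 and \eqref{smallest} give existence up to $t_{j+1}$, with
\[
n_{j+1}\le\kappa'n_j,\qquad|s_{j+1}-s_j|\le Cn_j .
\]
If $\eps$ is small, induction shows that this condition holds for all $j$. Hence the solution is global, and $s_j$ converges geometrically to a limit $v_\infty$. Estimate \eqref{decay} follows from \eqref{smallest} applied to each $u^{(j)}$. Uniqueness was shown in Proposition~\ref{prop:stab}.
\end{proof}

\section{Failure of $L^p$ Bounds for the Laplacian}\label{sec:sharp}

Let $\Omega=\{x\in\R^2:|x|<1,\ x_2>0\}$. We consider two Dirichlet parts.
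\begin{enumerate}
\item[(a)] $\Gamma_D$ is the union of the closed semicircle and the segment $[0,1]\times\{0\}$.
\item[(b)] $\Gamma_D$ is the symmetric Cantor subset of $[-\frac12,\frac12]\times\{0\}$ whose $j$-th generation consists of $2^j$ intervals of length $l_j=e^{-j^2}$.
\end{enumerate}
In both cases \eqref{Sob} holds and $1\notin V$. The latter is clear in case (a). In case (b), $1\in V$ would imply, by even reflection, that $\Gamma_D$ has zero $H^1$ capacity and hence zero logarithmic capacity. But a symmetric Cantor set has positive logarithmic capacity if $\sum_j2^{-j}\log(1/l_j)<\infty$, see \cite[Section IV]{Car}.

\begin{Theorem}\label{thm:sharp}
Let $\sigma\ne0$ and $u_0=0$. Let $u_1\in C_c^\infty(\Omega)\setminus\{0\}$ satisfy $\sigma u_1\ge0$, and let it be so small in $L^\infty(\Omega)$ that Theorem~\ref{thm:global} applies. Then there is $T$ such that the global solution satisfies
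\[
\Delta u\notin L^1(0,T;L^p(\Omega))
\]
for $p=2$ in case (a), and for every $p>1$ in case (b).
\end{Theorem}

\begin{proof}
\step{1}{test functions}
We construct nonnegative functions $\phi_\rho\in V_b$ that converge in $L^1(\Omega)$, as $\rho\to0$, to a function $\phi_0>0$, and such that
\begin{equation}\label{removable}
\liminf_{\rho\to0}|\langle AY,\phi_\rho\rangle|=0\qquad\text{for all }Y\in V\text{ with }\nabla Y\in L^{2p}(\Omega).
\end{equation}

In case (a) we use polar coordinates $(s,\theta)$. We set $\phi_0=(s^{-1/2}-s^{1/2})\sin(\theta/2)$ and
\[
\phi_\rho=\phi_0\quad\text{for }s\ge\rho,\qquad\phi_\rho=(\rho^{-1}-1)s^{1/2}\sin(\theta/2)\quad\text{for }s\le\rho .
\]
Then $\phi_\rho\in V_b$ increases to $\phi_0$. It is harmonic for $s\ne\rho$, and its normal derivative vanishes on $\{\theta=\pi\}$. Its radial derivative drops by $\rho^{-3/2}\sin(\theta/2)$ across $s=\rho$. Hence
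\[
\langle AY,\phi_\rho\rangle=\rho^{-1/2}\int_0^\pi Y(\rho,\theta)\sin(\theta/2)\,d\theta\qquad\text{for }Y\in V.
\]
Since $Y(\rho,0)=0$, we get $|\langle AY,\phi_\rho\rangle|^4\le C\rho^2\int_0^\pi|\nabla Y(\rho,\theta)|^4\,d\theta$ for a.e.\ $\rho$. If $\nabla Y\in L^4(\Omega)$, the right-hand side is integrable with respect to $d\rho/\rho$. This proves \eqref{removable}.

In case (b) we let $\rho$ run through the values $l_j$ and set $\phi_0=1$ and
\[
\phi_\rho=\min\bigl\{1,\,(\operatorname{dist}(x,\Gamma_D)/\rho-1)^+\bigr\}.
\]
This function differs from $1$ on a set of area at most $C2^jl_j^2$. Hence $\|\nabla\phi_\rho\|_q^q\le C2^jl_j^{2-q}\to0$ for every $q\in[1,2)$, and \eqref{removable} follows from H\"older's inequality.

\step{2}{contradiction}
Put $Y(t)=u(t)+\gamma\int_0^tu\,ds$. By \eqref{G},
\begin{equation}\label{Y}
bAY(t)=\beta(u_1)-\beta(u_t(t))+\sigma|\nabla u(t)|^2 .
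\end{equation}
By nondegeneracy, $\beta(u_1)=u_1(1-ku_1)$ has the sign of $u_1$. By \eqref{decay}, $\|u_t(t)\|_\infty\to0$. So there is $T>1$ such that
\begin{equation}\label{pos}
\sigma\io\bigl(\beta(u_1)-\beta(u_t(t))\bigr)\phi_0>0\qquad\text{for all }t\ge T-1 .
\end{equation}

Suppose that $\Delta u\in L^1(0,T;L^p(\Omega))$. Then \eqref{Y} shows that $\nabla u\in L^2(0,T;L^{2p}(\Omega))$. Hence $\nabla Y(t)\in L^{2p}(\Omega)$ for some $t\in(T-1,T)$. We test \eqref{Y} at this time with $\sigma\phi_\rho$ and drop the nonnegative term $\sigma^2\io|\nabla u|^2\phi_\rho$. Letting $\rho\to0$ and using \eqref{removable}, we obtain a contradiction to \eqref{pos}.
\end{proof}

\begin{Remark}
Since $u_0=0$, the same conclusion holds for $\Delta u_t$. Thus neither the potential nor the pressure, which is proportional to $u_t$, lies in $L^2(0,T;H^2_\Delta(\Omega))$. Case (b) shows that the inclusion $\cK\subset L^1(\Omega)$ gives the best Lebesgue exponent for $\Delta u$ that holds in the generality of Theorem~\ref{thm:global}.
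\end{Remark}

\section{Outlook}\label{sec:outlook}

We have treated homogeneous Dirichlet and Neumann conditions only. Absorbing conditions, boundary excitation and the plate coupling of \cite{KT} would require a version of $\cK$ that contains boundary measures.

The constants in Proposition~\ref{prop:ex} do not depend on $\Omega$. This should help in studying the convergence of solutions on prefractal domains, as was done for the Westervelt equation in \cite{DR22,DRT}.

The Sobolev inequality enters the global result only through Lemma~\ref{lem:Sob}. We do not know whether a Poincar\'e inequality alone is enough.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:Sob}]
Let $F\ge0$ be bounded, and put $h=R_1F$ and $\nu(s)=|\{h>s\}|$ for $s\ge0$. Testing with $(h-s)^+$ and using \eqref{Sob} and H\"older's inequality gives
\[
(s'-s)\,\nu(s')^{1/r}\le\|(h-s)^+\|_r\le C\|F\|_q\,\nu(s)^{1-1/q-1/r}\qquad\text{for }s'>s .
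\]
Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS} states the following. If $\nu\ge0$ is nonincreasing and $\nu(s')\le(K/(s'-s))^r\nu(s)^\chi$ for all $s'>s\ge0$, with $\chi>1$, then $\nu(s)=0$ for $s\ge2^{\chi/(\chi-1)}K\nu(0)^{(\chi-1)/r}$. Here $\chi=r(1-1/q-1/r)>1$ by the choice of $q$. Thus $\|F\|_\cK\le C\|F\|_q$, and this extends to all $F\in L^q(\Omega)$ by monotone convergence.

By \eqref{elem}, $[F]_\lambda\le n/\lambda+C\|F-\tau_n(F)\|_q$ for $\lambda\ge1$, so $[F]_\lambda\to0$. Taking $q\in(2,\infty)$ large and interpolating $L^q$ between $L^2$ and $L^\infty$ gives \eqref{interp}.

Finally, Rellich's theorem on balls and \eqref{Sob} imply that $V$ embeds compactly into $L^2(\Omega)$. Since $\Omega$ is connected, the Poincar\'e inequality follows by the usual compactness argument.
\end{proof}

\end{document}
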